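\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymmetric exclusion processes with finite resources: Exact phase diagram and domain wall fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a totally asymmetric simple exclusion process (TASEP) on $L$ sites whose entry and exit rates are controlled by the population of a finite reservoir. For a general class of monotone feedbacks, which includes reservoir crowding, we prove that the mean-field phase diagram is exact as $L\to\infty$. We then obtain the limiting law of the steady state fluctuations in each of the four phases. In the shock phase the domain wall is Gaussian on the scale $\sqrt L$. We find its variance in closed form. It depends on the times that disturbances take to reach the wall from the two ends, and it differs at leading order from the prediction of domain wall theory. With reservoir crowding, the limiting width is at most $\sqrt L$ divided by the height of the wall, whatever the amount of resources.
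\end{abstract}
\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) goes back to a model of ribosomes moving along messenger RNA~\cite{mac}. With open boundaries it has phase transitions driven by the entry and exit rates~\cite{krug}. When these rates are constant, its steady state is known exactly~\cite{dehp}.

When the particles come from a finite pool, the rates depend on the number of particles on the lane, and the exact solution no longer applies. Adams, Schmittmann and Zia~\cite{asz} let the pool control the entry rate. Haldar, Roy and Basu~\cite{hrb} let a crowded reservoir hinder the exit as well. Using mean-field theory (MFT) and simulations, they found low density (LD), high density (HD), maximal current (MC) and shock (SP) phases, with a domain wall that stays localised for any amount of resources. Later studies treat several reservoirs, several lanes and Langmuir kinetics by similar methods~\cite{later}.

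The closest earlier work on fluctuations is by Cook and Zia. They proposed a generalised domain wall theory, which explicitly neglects time delays~\cite{cz}, and a phenomenological Langevin equation for the power spectrum~\cite{cz2}. Rigorous hydrodynamic limits are available for asymmetric exclusion with prescribed reservoirs~\cite{hydro}, and for symmetric dynamics with a finite reservoir~\cite{ffg}. Neither setting covers the present models.

In this work we determine the large-$L$ steady state from the microscopic dynamics, without any closure approximation. There are three main results. (i) The MFT densities are exact, and in the LD, HD and SP phases the error in the integrated density is of order $L^{-1/2}$. (ii) The fluctuations have explicit limit laws in all four phases. In particular, the wall is Gaussian with the variance~(\ref{sigma}), which corrects the theory of Ref.~\cite{cz}. (iii) With crowding, this variance obeys a bound that does not involve the amount of resources. This proves the persistent localisation observed in Ref.~\cite{hrb}, through a mechanism different from the one proposed there.

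Section~\ref{model} defines the model and Sec.~\ref{state} states the results. Section~\ref{height} sets up the method. Sections~\ref{mft} and~\ref{fluc} contain the proofs for the densities and the fluctuations, respectively. Section~\ref{dw} draws the consequences for domain walls, and Sec.~\ref{sum} concludes.

\section{Model}\label{model}

The lane has occupations $n_i\in\{0,1\}$, $1\le i\le L$, and holds $M=\sum_i n_i$ particles. A particle hops to the right at unit rate if the next site is empty. Particles enter an empty site $1$ and leave site $L$ at the rates
\begin{equation}
\alpha_e=A(M/L),\qquad \beta_e=B(M/L).
\end{equation}
If the whole system has $N_0=\mu L$ particles, the reservoir holds $N_0-M$ of them. The crowding model of Ref.~\cite{hrb} is
\begin{equation}
A(z)=\alpha(1-z/\mu)_+,\qquad B(z)=\beta z/\mu, \label{crowd}
\end{equation}
where $y_\pm=\max(\pm y,0)$. In Refs.~\cite{asz,cz}, $A$ is a hyperbolic tangent of the reservoir population and $B$ is constant.

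We allow any non-negative Lipschitz functions on $[0,1]$ such that $A$ is non-increasing, $B$ is non-decreasing, $A(0)>0$, and $B(z)>0$ for $z>0$. The empty lane can then be reached from every state, so the steady state is unique.

Put $\bar A=\min(A,1/2)$ and $\bar B=\min(B,1/2)$. The MFT value $m$ of $M/L$ solves
\begin{equation}
\begin{cases}
m=\bar A(m)&\text{if }\bar A(m)<\bar B(m),\\
m=1-\bar B(m)&\text{if }\bar A(m)>\bar B(m),\\
\bar A(m)\le m\le1-\bar A(m)&\text{if }\bar A(m)=\bar B(m).
\end{cases}\label{self}
\end{equation}
We take $A$ and $B$ to be continuously differentiable near $m$, and write
\begin{equation}
a=\min\{\bar A(m),\bar B(m)\}>0,\quad \chi=a(1-a),\quad v=1-2a,\quad p=-A'(m),\quad q=B'(m).
\end{equation}
For $a<1/2$, the MFT profile $\bar\rho(x)$ equals $a$ for $x<x_w$ and $1-a$ for $x>x_w$, where $x=i/L$ and $x_w=(1-a-m)/v$. Thus $v$ is both the height of the wall and the speed of small disturbances. For $a=1/2$ the profile is $\bar\rho=1/2$.

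The first two cases of (\ref{self}) are the LD phase ($x_w=1$) and the HD phase ($x_w=0$). The SP phase has $A(m)=B(m)<1/2$ and $0<x_w<1$. The MC phase has $A(1/2),B(1/2)>1/2$. All other cases are phase boundaries.

We require some feedback at coexistence:
\begin{equation}
\text{if }A(m)=B(m)<1/2,\text{ then }\quad qx_w>0\quad\text{or}\quad p(1-x_w)>0. \label{nondeg}
\end{equation}
This excludes the coexistence line of the open TASEP. Together with monotonicity, it makes the solution of (\ref{self}) unique. The model (\ref{crowd}) always satisfies it, since $p=\alpha/\mu$ and $q=\beta/\mu$.

The functions $A$ and $B$ may depend on $L$. In that case we assume that their Lipschitz constants are bounded and that they converge uniformly to functions with all the above properties, with uniform convergence of the derivatives near the limiting $m$. The phase is that of the limit, and fluctuations are centred at the MFT values for the given $L$. This covers the joint limit $\mu,L\to\infty$ in (\ref{crowd}) at fixed $\alpha$ and $\beta/\mu$, inside any phase.

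\section{Steady state densities and fluctuations}\label{state}

We state the results first. They concern the steady state as $L\to\infty$, and are expressed through
\begin{equation}
F_L(x)=\frac1{\sqrt L}\Big[\sum_{i\le Lx}n_i-L\int_0^x\bar\rho(y)\,dy\Big].
\end{equation}

\subsection{Phase diagrams}

{\bf Theorem 1.} {\em For all $\delta,r>0$, the probability that $\max_x|F_L(x)|>\delta\sqrt L$ is $O(L^{-r})$. This includes the phase boundaries. If $a<1/2$, every moment of $\max_x|F_L(x)|$ is bounded uniformly in $L$.}

Solving (\ref{self}) for the model (\ref{crowd}) gives the following table. It is the phase diagram of Ref.~\cite{hrb}, which is therefore exact.
\begin{center}
\begin{tabular}{lll}
\hline
Phase\quad{}&Region&Density\\ \hline
LD&$\beta>\mu$, $\ \alpha(2\mu-1)<\mu$&$\alpha\mu/(\alpha+\mu)$\\
MC&$\beta>\mu$, $\ \alpha(2\mu-1)>\mu$&$1/2$\\
HD&$\beta<\mu$, $\ \alpha(\beta+\mu-1)>\beta$\qquad{}&$\mu/(\beta+\mu)$\\
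SP&$\beta<\mu$, $\ \alpha(\beta+\mu-1)<\beta$&$a=\alpha\beta/(\alpha+\beta)$, $\ m=\alpha\mu/(\alpha+\beta)$\\ \hline
\end{tabular}
\end{center}

\subsection{Fluctuations}

In the SP phase we define the wall position $W$ of a configuration as the first $k\in\{0,\dots,L\}$ that minimises $\sum_{i\le k}(n_i-1/2)$.

{\bf Theorem 2.} {\em (a) In the SP phase, let $\lambda=p+q$ and $\ell=|1-2x_w|$. Let $\gamma=q$ if $x_w\ge1/2$, and $\gamma=p$ otherwise. Then $(W-Lx_w)/\sqrt L$ converges in law, with all moments, to a centred Gaussian of variance}
\begin{equation}
\sigma^2=\frac{\chi}{\lambda v^2}\left[1+\frac{p^2+q^2}{\lambda}\,\ell-\frac{2\gamma^2}{\lambda^2}\left(1-e^{-\lambda\ell}\right)\right]. \label{sigma}
\end{equation}
{\em With $\Phi$ the standard normal distribution function, the mean profile near the wall satisfies}
\begin{equation}
\frac1{\sqrt L}\sum_{y_1\sqrt L<i-Lx_w\le y_2\sqrt L}\langle n_i\rangle\ \to\ \int_{y_1}^{y_2}[a+v\Phi(y/\sigma)]\,dy. \label{erf}
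\end{equation}
{\em The process $(M-Lm)/\sqrt L$, observed at time $Lt$, converges to the stationary Ornstein--Uhlenbeck process with covariance $(\chi/\lambda)e^{-\lambda v|t-t'|}$.}

{\em (b) In the LD phase, $F_L$ converges in law to the centred Gaussian process with covariance}
\begin{equation}
\chi\Big[\min(x,y)-\frac{p}{1+p}\,xy\Big]. \label{ldcov}
\end{equation}
{\em In particular, ${\rm Var}\,M/L\to\chi/(1+p)$. The same holds in the HD phase with $q$ in place of $p$.}

{\em (c) In the MC phase, the finite-dimensional distributions of $F_L$ converge to those of $(\mathbb B+\mathbb B^{\rm ex})/(2\sqrt2)$. Here $\mathbb B$ is a standard Brownian motion and $\mathbb B^{\rm ex}$ is an independent Brownian excursion.}

\section{Height representation}\label{height}

Our method is to compare the lane, realisation by realisation, with open TASEPs whose steady states are product measures. We use backward geodesics, as in Ref.~\cite{bf}. Locating geodesics by varying the density of a stationary process is an idea from last-passage percolation~\cite{bcs}. We prove what we need, because our rates depend on the configuration. Throughout, $L$ is large, and $c,C$ are positive constants that do not depend on $L$ and may change from line to line.

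\subsubsection{Geodesics}

Assign integer heights $h(k)$ to the bonds $k=0,\dots,L$, with $n_k=h(k-1)-h(k)$. The height $h(k)$ rises by one when a particle crosses bond $k$. Each interior bond has a Poisson clock of unit rate, all of whose rings are called active. The two end bonds have clocks of a fixed rate $\Lambda\ge\max(1,A,B)$. Their rings carry independent uniform marks in $[0,\Lambda]$, and a ring is active if its mark is below the current $\alpha_e$ or $\beta_e$, respectively. At an active ring,
\begin{equation}
h(k)\to\min\{h(k-1),\,h(k+1)+1\}, \label{rule}
\end{equation}
with the missing term omitted at the ends. A suitable finite sequence of rings empties the lane from any state. The steady state process is therefore defined at all real times as a function of the earlier rings. All TASEPs below use the same clocks.

A {\em backward path} runs backwards in time. At each active ring of its current bond $k$, it steps either to $k-1$ at cost $0$ or to $k+1$ at cost $1$. By (\ref{rule}), the increase of $h$ along the path, read forwards in time, is at most its cost. Equality holds if the path always picks a minimiser in (\ref{rule}). We then call it a {\em geodesic} of $h$. A {\em bulk stretch} is a piece of path that avoids the two ends, except possibly at its endpoints.

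{\bf Lemma 1.} {\em Let $h$ and $h'$ be the heights of two TASEPs. Suppose that whenever a geodesic of $h$ is at an end, the rate of $h'$ at that end does not exceed that of $h$. Then $h$ increases along this geodesic by at least as much as $h'$ does.}

{\em Proof.} At a step, $h$ increases by the cost. The height $h'$ increases by at most the cost, because $h'(k)\le\min\{h'(k-1),h'(k+1)+1\}$ at all times. Between steps, $h'$ could change only at a ring that is active for $h'$ but not for $h$. The hypothesis excludes this. $\square$

From now on, lengths, times and heights are measured in units of $L$, and rounding errors $O(1/L)$ are absorbed in the error terms. Thus $h(t,x)$ is non-decreasing in $t$, has slope in $[-1,0]$ as a function of $x$, and satisfies $h(t,0)-h(t,1)=M/L$. Define
\begin{equation}
u(t,x)=h(t,x)-\chi t+\int_0^x\bar\rho,\qquad X(t)=u(t,0),\qquad Y(t)=u(t,1).
\end{equation}
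Then $X-Y=M/L-m$ and $F_L(x)=\sqrt L\,[u(0,0)-u(0,x)]$.

Reflecting the lane and exchanging particles with holes interchanges $X$ and $Y$, $\alpha_e$ and $\beta_e$, $p$ and $q$, and $x_w$ and $1-x_w$. Every estimate below therefore has a mirror image.

\subsubsection{Reference processes}

Let $H^\rho$ be the height of the stationary open TASEP with entry rate $\rho$ and exit rate $1-\rho$. At each time its occupations are independent with mean $\rho$~\cite{dehp}. With $j(\rho)=\rho(1-\rho)$, put
\[
\xi^\rho(t,x)=\sqrt L\,[H^\rho(t,x)-H^\rho(0,0)-j(\rho)t+\rho x].
\]

{\bf Lemma 2.} {\em On any fixed time window,}
\begin{equation}
|\xi^\rho(t,x)-\xi^\rho(s,y)|\le R(\rho)\,(|t-s|+|x-y|+1/L)^{1/3}, \label{holder}
\end{equation}
{\em where $R(\rho)\ge1$ has all moments bounded uniformly in $L$ and $\rho$.}

{\em Proof.} We use lattice units here, and take $L^r$ norms of centred variables. A height difference across $n$ sites is a sum of independent terms, so its norm is $O(\sqrt n)$.

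Over an integer time $n=O(L)$, replace the height at a bond by its average over $\min(n,L-1)$ adjacent interior bonds. This costs $O(\sqrt n)$ at each of the two times. The growth rate of the average is an average of the terms $n_i(1-n_{i+1})$. By stationarity it has norm $O(n^{-1/2})$ at every instant, so its time integral has norm $O(\sqrt n)$. The remaining martingale has norm $O(1)$ by Burkholder's inequality.

Hence the increments of $\xi^\rho$ between lattice points have norm $O((|t-s|+|x-y|)^{1/2})$ for every $r$. Kolmogorov's chaining argument gives (\ref{holder}) on the lattice. Monotonicity in time extends it to all times. $\square$

We enlarge $R(1/2)$ so that the number of rings at either end in $(s,t]$, divided by $L$, is at most $\Lambda(t-s)+R(1/2)L^{-1/2}$. Doob's inequality keeps its moments bounded. Each argument below uses $O(\log L)$ densities. Let $\mathcal G$ be the event that $R(\rho)\le L^{1/10}$ for all of them. Its complement has probability $O(L^{-r})$ for every $r$. Pathwise statements are made on $\mathcal G$.

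Consider a bulk stretch of a geodesic of $H^\rho$ between $(s,y)$ and $(t,x)$, with $s<t$. Comparing with $H^{\rho'}$ by Lemma 1 gives
\begin{equation}
(\rho'-\rho)\big[(1-\rho-\rho')(t-s)-(x-y)\big]\le\frac{R(\rho)+R(\rho')}{\sqrt L}\,(t-s+|x-y|+1/L)^{1/3}. \label{tilt}
\end{equation}
Taking $\rho'=\rho\pm L^{-1/4}$ yields
\begin{equation}
|x-y-(1-2\rho)(t-s)|\le CRL^{-1/4}, \label{char}
\end{equation}
where $R$ is the sum of the three constants involved. So the geodesic follows a characteristic.

In the rest of this section $a<1/2$. Put $a'=(a+1/2)/2$ and $\tau=12/v^2$. For $\rho\le a'$, take $\rho'=1/2$ in (\ref{tilt}). A stretch with $x\le y$ must then be short:
\begin{equation}
t-s+|x-y|<e(\rho):=C[R(\rho)+R(1/2)]^{3/2}L^{-3/4}. \label{short}
\end{equation}

{\bf Lemma 3.} {\em If a TASEP $h'$ has entry rate at most $\rho\le a'$ during $(s,t]$, then}
\begin{equation}
h'(t,0)-h'(s,0)\le H^\rho(t,0)-H^\rho(s,0)+e(\rho). \label{entry}
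\end{equation}
{\em Moreover, for each $(t,x)$ there is an $s\in[t-\tau,t]$ with $|x-v(t-s)|\le CRL^{-1/4}+e(a)$ such that}
\begin{equation}
u(t,x)\le X(s)+v(x-x_w)_++L^{-1/2}[\xi^a(t,x)-\xi^a(s,0)]+e(a). \label{upper}
\end{equation}

{\em Proof.} Follow a geodesic of $H^\rho$ back from $(t,0)$. By (\ref{short}) it stays within $e(\rho)$ of the entry, and reaches a point $(s,y)$ with $y\le e(\rho)$. Lemma 1 gives $h'(t,0)-h'(s,y)\le H^\rho(t,0)-H^\rho(s,y)$. The bounds on the slopes then give (\ref{entry}).

Next follow a geodesic of $H^a$ back from $(t,\min\{x,1-e(a)\})$. By (\ref{short}) it cannot reach the exit before the entry. By (\ref{char}) it reaches the entry at a time $s$ with the stated properties. Lemma 1 gives $h(t,x)-h(s,0)\le H^a(t,x)-H^a(s,0)+e(a)$, which is (\ref{upper}). $\square$

Lower bounds come from the geodesics of $h$ itself. Follow a bulk stretch of one back from $(t,x)$, until it meets an end or has lasted for a time $\tau$. Let $s$ be the time reached, and put $\varepsilon=L^{-1/2}[R(a)+R(1-a)+R(1/2)]$. Lemma 1, applied with $H^a$, $H^{1-a}$ and $H^{1/2}$, gives three alternatives.
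\begin{itemize}
\item[(I)] It meets the entry. Then $u(t,x)\ge X(s)+v(x-x_w)_+-C\varepsilon$. If $x=0$, also $X(t)\ge X(s)+v^2(t-s)/4-C\varepsilon$.
\item[(II)] It meets the exit. Then $u(t,x)\ge Y(s)+v(x_w-x)_+-C\varepsilon$.
\item[(III)] It meets neither. Then $u(t,x)\ge X(s)+v^2\tau/4-3/2-C\varepsilon\ge X(s)+1-C\varepsilon$.
\end{itemize}
Here we used $j(1/2)-\chi=v^2/4$.

\section{Exactness of mean-field theory}\label{mft}

We now prove Theorem 1.

\subsubsection{Low density, high density and shock phases}

Let $a<1/2$. The idea is that the range of values taken by $X$ and $Y$ shrinks by a fixed factor from one time window to the next, up to noise. In the steady state, the range can then be no larger than the noise.

By (\ref{nondeg}) and mirror symmetry, we may assume that $A(m)=a\le B(m)$, that $x_w\ge c$, and that either $q\ge c$ or $B(m)-a\ge c$.

Put $T=\tau+1$. Let $u_*$ and $u^*$ be the infimum and the supremum of $X$ and $Y$ together on $[-T,3T]$, and let $\omega=u^*-u_*$. Let $\omega_0$ and $\omega_1$ be the corresponding ranges on $[-T,T]$ and $[T,3T]$. On $\mathcal G$, counting rings shows that $\omega\le C$.

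Since the rates are random, we prepare a grid of reference densities. Let $\Gamma$ consist of $0$, $a$, and the numbers $a\pm2^kL^{-1/2}$, $k\ge0$, that lie in $[0,a']$. Define
\[
R_*=R(1/2)^2+\sum_{\rho\in\Gamma}\frac{R(\rho)^2+R(1-\rho)^2}{(1+\sqrt L|\rho-a|)^{1/2}},\qquad E=\frac{R_*}{\sqrt L}\,(1+\sqrt L\,\omega)^{1/2}.
\]
The weights have a bounded sum, so $R_*$ has bounded moments. If $\rho\in\Gamma$ and $|\rho-a|\le C(\omega+L^{-1/2})$, then $R(\rho)L^{-1/2}$, $e(\rho)$ and their mirror images are at most $CE$. So is $\varepsilon$.

We treat two signs together. For the sign $+$, put $D_X=X-u_*$ and $D_Y=Y-u_*$. For the sign $-$, put $D_X=u^*-X$ and $D_Y=u^*-Y$. Then $\pm(M/L-m)=D_X-D_Y$.

{\bf Lemma 4.} {\em Let $-1\le s<t\le3T$ and $|\delta|\le C\omega$. If $\pm(\alpha_e-a)\ge\delta$ during $(s,t]$, then}
\begin{equation}
D_X(t)\ge\min\Big\{cD_X(s)+c\delta_+(t-s),\ \ vx_w+\inf_{[s-\tau,t]}D_Y\Big\}-C\delta_-(t-s)-CE. \label{step}
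\end{equation}
{\em The mirror image holds for $D_Y$, with $\beta_e$ and $1-x_w$.}

{\em Proof.} For the sign $-$, apply (\ref{entry}) with the smallest $\rho\in\Gamma$ that is at least $a-\delta$. This $\rho$ satisfies $\chi-j(\rho)\ge c\delta_+-C\delta_--CL^{-1/2}$. Hence
\[
D_X(t)\ge D_X(s)+(c\delta_+-C\delta_-)(t-s)-CE.
\]
If there is no such $\rho$, then $\delta_-\ge c$, and the same bound follows by counting rings.

For the sign $+$, take the largest $\rho\in\Gamma$ that is at most $(a+\delta)_+$. Follow a geodesic of $h$ back from $(t,0)$. Let $s_1$ be the earliest time in $[s,t]$ at which it is at the entry and after which it avoids the exit. On $[s_1,t]$ we may compare with $H^\rho$, which gives
\begin{equation}
D_X(t)\ge D_X(s_1)+(c\delta_+-C\delta_-)(t-s_1)-CE. \label{s1}
\end{equation}
If $s_1=s$, we are done. Otherwise a bulk stretch precedes $s_1$.

In case (II), $D_X(s_1)\ge vx_w+\inf_{[s-\tau,t]}D_Y-CE$, and (\ref{step}) follows. In case (I) the stretch begins no later than $s$, by the choice of $s_1$. So in both (I) and (III) we have $D_X(s_1)\ge c(s_1-s)-CE$. Since heights never decrease, we also have $D_X(s)\le D_X(s_1)+\chi(s_1-s)$. Together these give
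\[
D_X(s_1)\ge cD_X(s)+c(s_1-s)-CE.
\]
Inserting this in (\ref{s1}) and using $\delta_+\le C$ proves (\ref{step}). The proof used none of the assumptions that distinguish the two ends, so the mirror image holds too. $\square$

We draw two consequences, each valid for both signs. The first is that a gap at the entry persists:
\begin{equation}
D_X(t)\ge cD_X(0)-CE,\qquad 0\le t\le3T. \label{persist}
\end{equation}
To see this, let $d=D_X(t_0)$ and suppose that $D_X(t)<d$ for some $t\in(t_0,t_0+\theta]$. Let $s$ be the last time before $t$ at which $D_X\ge d$. After $s$ we have $D_X-D_Y\le d$. Since $A$ is non-increasing and Lipschitz, $\pm(\alpha_e-a)\ge-Cd$. Also $vx_w\ge cd$. Lemma 4 then gives $D_X(t)\ge(c-C\theta)d-CE$. Fixing a small $\theta$ and iterating proves (\ref{persist}).

The second is that the gap passes to the exit:
\begin{equation}
D_Y(t)\ge cd-CE,\qquad d=\inf_{[t-T,t]}D_X,\qquad T\le t\le3T. \label{pass}
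\end{equation}
If $B(m)>a$ and the sign is $-$, then $x_w=1$, and this follows from (\ref{upper}) at $x=1$. In the remaining cases, suppose that $D_Y(t)<d/2$. Let $s$ be the last time in $[t-1,t]$ at which $D_Y\ge d/2$, or $s=t-1$ if there is none. After $s$ we have $D_X-D_Y\ge d/2$. Monotonicity of $B$, with $q\ge c$ or $B(m)-a\ge c$, gives $\pm(\beta_e-a)\ge cd$. Now apply the mirror image of (\ref{step}). The second entry of the minimum is at least $d$. The first is at least $cd-CE$, because either $D_Y(s)\ge d/2-1/L$ or $t-s=1$. This proves (\ref{pass}).

Thus $\min(D_X,D_Y)\ge cD_X(0)-CE$ throughout $[T,3T]$. The two values of $D_X(0)$ add up to $\omega$, so
\[
\omega_1\le(1-c)\omega+CE.
\]
Furthermore, if $u_*$ or $u^*$ is approached within $[T,3T]$, the corresponding $D_X(0)$ is at most $CE$. Hence $\omega\le\omega_0+CE$. For any $\eta>0$ we have $E\le\eta\omega+C_\eta R_*^2L^{-1/2}$. Choosing $\eta$ small, we obtain
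\begin{equation}
\omega_1\le(1-c)\,\omega_0+CR_*^2L^{-1/2}\qquad\text{on }\mathcal G. \label{contract}
\end{equation}

By stationarity, $\omega_0$ and $\omega_1$ have the same law. Counting rings shows that their moments are bounded, so the complement of $\mathcal G$ contributes $O(1/L)$ to any $L^r$ norm. Taking norms in (\ref{contract}) gives $\|\omega_0\|_r=O(L^{-1/2})$.

Finally, (\ref{upper}), its mirror image and (I)--(III) give $u_*-CE\le u(t,x)\le u^*+CE$ for all $x$ and $0\le t\le3T$. By stationarity, on any bounded time window,
\begin{equation}
\Big\|\sup_{t,x}|u(t,x)-u(0,0)|\Big\|_r=O(L^{-1/2})\qquad\text{for every }r. \label{apriori}
\end{equation}
This proves Theorem 1 for $a<1/2$.

\subsubsection{Maximal current phase}

Let the limiting value of $a$ be $1/2$, which includes the boundary of the MC phase. Here we may take $u=h-t/4+x/2$. Fix a small $\delta>0$ and put $T=1/\delta$.

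Shift $H^{1/2\mp\delta}$ by multiples of $1/L$ so that they lie within $o(1)$ of the planes
\[
\min_y u(0,y)-\delta+(1/4-\delta^2)t-x/2\pm\delta(x-1/2).
\]
Let $h^*$ be the minimum of the two shifted processes. The rule (\ref{rule}) commutes with taking minima. The first process is the smaller one near the entry, and the second near the exit. So $h^*$ evolves as an open TASEP with both rates equal to $1/2-\delta$, and $h^*(t,0)-h^*(t,1)=1/2+o(1)$.

Initially $h\ge h^*$. This order could first fail only at an end where the two are equal. Equality at the entry implies $M/L\le1/2+o(1)$, and hence $\alpha_e\ge1/2-\delta$. Equality at the exit likewise implies $\beta_e\ge1/2-\delta$. In either case, a ring that is active for $h^*$ is active for $h$. The order therefore persists, and
\[
\min_x u(T,x)\ge\min_y u(0,y)-3\delta.
\]

For the opposite bound, take $x,y\in\delta\mathbb Z\cap[\delta,1-\delta]$ and $\rho=1/2-(x-y)\delta/2$. By (\ref{char}), a geodesic of $H^\rho$ from $(T,x)$ stays in the bulk and reaches $(0,y+o(1))$. Lemma 1 gives
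\[
h(T,x)-h(0,y)\le j(\rho)T-\rho(x-y)+o(1),
\]
so $u(T,x)\le u(0,y)+\delta$. Since $u$ is Lipschitz in space, $\max_xu(T,x)\le\min_yu(0,y)+C\delta$.

Thus the range of $u(T,\cdot)$ is at most $C\delta$ on $\mathcal G$, with an absolute constant $C$. By stationarity this completes the proof of Theorem 1.

\section{Fluctuations in the model}\label{fluc}

We now prove Theorem 2, beginning with the LD and SP phases. The HD phase follows by symmetry. In this section $o(1)$ and $O(\cdot)$ are meant in probability, uniformly in space and on bounded time windows.

\subsubsection{Noise at the two ends}

For rational $z$, put $\rho_z=a+z/\sqrt L$. Let $w_L^z(t)=\xi^{\rho_z}(t,0)$, and let $\tilde w_L^z(t)=\xi^{1-\rho_z}(t,1)-\xi^{1-\rho_z}(0,1)$ be its mirror image.

{\bf Lemma 5.} {\em Jointly in $z$, the pairs $(w_L^z,\tilde w_L^z)$ converge in law to one and the same pair $(w,\tilde w)$ of independent Brownian motions, each with variance $\chi v$ per unit time. Moreover,}
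\begin{equation}
\xi^a(t,x)=\xi^a(t-x/v,0)+o(1). \label{ff}
\end{equation}

The analogue of (\ref{ff}) on the infinite line is due to Ferrari and Fontes~\cite{ff}.

{\em Proof.} By Lemma 2 the fields are tight, and any limit along a subsequence is continuous and centred.

Let $g(s,t)$ be the increase at the entry, during $(s,t]$, of a TASEP that has the rates of $H^{\rho_z}$ and is empty at time $s$. Monotonicity of (\ref{rule}) and the bound (\ref{entry}) give
\[
0\le g(s,t)-[H^{\rho_z}(t,0)-H^{\rho_z}(s,0)]\le e(\rho_z)=O(L^{-3/4}).
\]
Now $g(s,t)$ and its mirror image depend only on the rings in $(s,t]$. The limits therefore have jointly independent increments. If $t-s\le1/4$, then with probability tending to one no particle of the initially empty process reaches the middle of the lane. The two ends then use disjoint sets of clocks, so their limits are independent.

For $z<z'$, (\ref{entry}) shows that the limit $w^{z'}-w^z+v(z'-z)t$ is non-decreasing. So $w^{z'}-w^z$ is a continuous martingale of finite variation, and it vanishes.

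To prove (\ref{ff}), fix $t$ and $\theta>0$, and let $v\theta<x<1$. By (\ref{char}), a geodesic of $H^a$ from $(t,x)$ stays, with probability tending to one, in a tube of width $L^{-1/5}$ about the line to $(t-\theta,x-v\theta)$. By (\ref{holder}), $\xi^a$ varies by $o(1)$ across this tube. Hence, up to $o(L^{-1/2})$, the difference $H^a(t,x)-H^a(t-\theta,x-v\theta)$ is the minimum of ``cost${}-a(y-x+v\theta)$'' over the backward paths in the tube, where $y$ is the endpoint of the path. This minimum depends only on the clocks in the tube.

Distinct values of $x$ have disjoint tubes. So the limit of $\xi^a(t,x)-\xi^a(t-\theta,x-v\theta)$ takes independent values at distinct $x$. It is also continuous in $x$, so each value is independent of itself. Being centred, it vanishes. Continuity extends this to the ends and gives (\ref{ff}).

Finally, $\xi^a(t,x)-\xi^a(t,0)$ is a normalised sum of independent occupations, with Gaussian limit of variance $\chi x$. By (\ref{ff}), this is the law of an increment of $w$ over the time $x/v$. $\square$

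\subsubsection{Response to the feedback}

Put $\hat u=\sqrt L\,[u-u(0,0)]$, $\hat X=\hat u(\cdot,0)$ and $\hat Y=\hat u(\cdot,1)$. By (\ref{apriori}) these are $O(1)$. Therefore
\begin{equation}
\sqrt L\,(\alpha_e-a)=-p(\hat X-\hat Y)+o(1). \label{lin}
\end{equation}
In the SP phase, likewise, $\sqrt L\,(\beta_e-a)=q(\hat X-\hat Y)+o(1)$.

We claim that if $\alpha_e\ge\rho_z$ during $(s,t]$, then
\begin{equation}
\hat X(t)-\hat X(s)\ge vz(t-s)+w_L^z(t)-w_L^z(s)-o(1), \label{resp}
\end{equation}
and that the reverse inequality holds if $\alpha_e\le\rho_z$. The reverse inequality is (\ref{entry}).

For (\ref{resp}), define $s_1$ as in Lemma 4. Lemma 1 gives (\ref{resp}) with $s_1$ in place of $s$. Suppose that $s_1>s$. With probability tending to one, (\ref{apriori}) rules out cases (II) and (III), and ensures that $\alpha_e\le a'$. So a bulk stretch joins $(s_0,0)$ to $(s_1,0)$ for some $s_0\le s$. Along it, the increase of $h$ is at least that of $H^{1/2}$. By (\ref{entry}), it is also at most that of $H^{a'}$ plus $e(a')$. Since $j(a')<1/4$, (\ref{holder}) forces $s_1-s_0=O(L^{-3/4})$. Then $\hat X(s_1)\ge\hat X(s)-\chi\sqrt L(s_1-s)=\hat X(s)-o(1)$, and the claim follows.

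Taking $|z|$ large in the two inequalities shows that $\hat X$ is tight, with continuous limits. The same holds for $\hat Y$ in the SP phase.

{\bf Lemma 6.} {\em In the SP phase,}
\begin{equation}
\hat u(t,x)=\min\Big\{\hat X\big(t-\tfrac xv\big)+\sqrt L\,v(x-x_w)_+,\ \ \hat Y\big(t-\tfrac{1-x}v\big)+\sqrt L\,v(x_w-x)_+\Big\}+o(1). \label{transport}
\end{equation}
{\em In the LD phase, $\hat u(t,x)=\hat X(t-x/v)+o(1)$.}

{\em Proof.} The upper bounds follow from (\ref{upper}), (\ref{ff}), the asymptotic continuity of $\hat X$, and their mirror images.

For the lower bound, follow a geodesic of $h$ back from $(t,x)$. By (\ref{apriori}), case (III) does not occur. Suppose that the geodesic first meets the entry, at time $s$. Then
\begin{equation}
h(t,x)-h(s,0)\ge H^\rho(t,x)-H^\rho(s,0)-o(L^{-1/2})\qquad\text{for }\rho=a,\ a\pm L^{-1/4}. \label{three}
\end{equation}
By (\ref{apriori}), the left side is at most $\chi(t-s)-ax+O(L^{-1/2})$. The choices $\rho=a\pm L^{-1/4}$ therefore give $x-v(t-s)=O(L^{-1/4})$. The choice $\rho=a$, with (\ref{ff}), then bounds $\hat u$ below by the first entry of the minimum. If the geodesic first meets the exit in the SP phase, the mirror argument gives the second entry.

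In the LD phase the geodesic may visit the exit before it reaches the entry. Follow it until it reaches the entry or time $t-3\tau$. There is a fixed $b\in(a,1/2)$ such that $\beta_e\ge b$ with probability tending to one. Let $\theta$ be the time between the first and last visits to the exit. Comparison with $H^{1-b}$ shows that $h$ increases during this time by at least
\[
j(b)\theta-R(1-b)L^{-1/2}(\theta+1/L)^{1/3}.
\]
Since $j(b)>\chi$, (\ref{apriori}) gives $\theta=o(1)$. By (\ref{holder}), the increase is also at least that of each $H^\rho$ in (\ref{three}), minus $O(L^{-3/4})$. The two remaining bulk stretches each last less than $\tau$, so the geodesic does reach the entry. Thus (\ref{three}) still holds, and we conclude as before. $\square$

In the LD phase, Lemma 6 at $x=1$ shows that $\hat Y$ is tight as well. Pass to a subsequence along which $\hat X$, $\hat Y$ and all the noises converge jointly. Use $\theta=vt$ as the time variable, and call the limits $\mathcal X(\theta)$ and $\mathcal Y(\theta)$. They have jointly stationary increments, and $\mathcal Z=\mathcal X-\mathcal Y$ is stationary.

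On a short interval, choose rational numbers $z$ just below and just above the range of the continuous function $-p\mathcal Z$. By (\ref{lin}), the inequality (\ref{resp}) and its reverse trap the difference quotients of $\mathcal X(\theta)-w(\theta/v)$ between these numbers. Hence
\begin{equation}
d\mathcal X=-p\,\mathcal Z\,d\theta+\sqrt\chi\,d\mathbb B_1,\qquad
\begin{cases}
d\mathcal Y=q\,\mathcal Z\,d\theta+\sqrt\chi\,d\mathbb B_2&\text{(SP)},\\
\mathcal Y(\theta)=\mathcal X(\theta-1)&\text{(LD)},
\end{cases}\label{sde}
\end{equation}
for all real $\theta$. Here $\mathbb B_1$ and $\mathbb B_2$ are independent standard Brownian motions. We show next that the stationary solution is unique, so the whole sequence converges.

\subsubsection{Low and high density phases}

In the LD phase, the difference $f$ of two solutions of (\ref{sde}) with the same noise obeys
\[
f(\theta)=e^{-p\theta}f(0)+p\int_0^\theta e^{-p(\theta-\theta')}f(\theta'-1)\,d\theta'.
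\]
For $0\le\theta\le1$ this is an average of values of $f$ on $[-1,0]$, with weight at least $e^{-p}$ on $f(0)$. So the range of $f$ shrinks by a factor $1-e^{-p}$ from one unit interval to the next. The increments of $\mathcal X$ are therefore the limits of those of the solution started from zero in the remote past. In particular, they are centred, Gaussian and independent of the future noise.

Let $V(x)=\langle[\mathcal X(x)-\mathcal X(0)]^2\rangle$. For $0<x<1$, It\^o's formula gives
\[
V'(x)=\chi-2p\big\langle[\mathcal X(x)-\mathcal X(0)][\mathcal X(x)-\mathcal X(x-1)]\big\rangle=\chi-p\,[V(x)+V(1)-V(1-x)].
\]
Thus $V'(x)+V'(1-x)=2\chi-2pV(1)$. Integrating gives $V(1)=\chi/(1+p)$ and $V(x)-V(1-x)=(2x-1)V(1)$. Substituting back,
\[
V(x)=\chi\Big[x-\frac{p}{1+p}x^2\Big].
\]
By Lemma 6, $F_L(x)$ converges to $\mathcal X(0)-\mathcal X(-x)$. Its covariance is $[V(x)+V(y)-V(|x-y|)]/2$, which is (\ref{ldcov}). The moments converge by Theorem 1. This proves Theorem 2(b).

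There is an independent check. For the model (\ref{crowd}) with $\alpha=\beta=1$, substitution in the master equation shows that each configuration has stationary weight $\binom{N_0}{M}$. Then $M$ is hypergeometric, and ${\rm Var}\,M/L\to\mu^2/(1+\mu)^3$. For $\mu<1$ this equals $\chi/(1+p)$, with $a=\mu/(1+\mu)$ and $p=1/\mu$.

\subsubsection{Maximal current phase}

We use two published results on the open TASEP with fixed entry and exit rates above $1/2$. First, its stationary $F_L$ has the limit stated in Theorem 2(c), whatever the two rates; see Ref.~\cite{del} and Theorem 1.2 of Ref.~\cite{bw}. Second, its total variation mixing time is $O(L^{3/2}\log L)$ in lattice units; see Theorem 1.1 of Ref.~\cite{schmid}.

Choose $b>1/2$ and $\delta>0$ such that $\alpha_e,\beta_e\ge b$ whenever $|M/L-1/2|\le\delta$. To leave this range, the system needs a ring at an end while $|M/L-1/2|>\delta/2$. By Theorem 1, the expected number of such rings in a lattice time $L^2$ tends to zero.

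Start two open TASEPs from the configuration of our lane, with entry and exit rates $(b,\Lambda)$ and $(\Lambda,b)$. As long as $\alpha_e,\beta_e\ge b$, their occupations bound ours from below and from above, site by site. At lattice time $L^2$, each is within $o(1)$ of its steady state. So $F_L(x)$ lies between two ordered random variables with the same limit law. Their difference must tend to zero in probability. This proves Theorem 2(c).

\subsubsection{Shock phase and domain walls}

Subtracting the two equations (\ref{sde}) gives $d\mathcal Z=-\lambda\mathcal Z\,d\theta+\sqrt\chi\,d(\mathbb B_1-\mathbb B_2)$. Since $\lambda>0$, integration from the remote past shows that its only stationary solution is the Ornstein--Uhlenbeck process of variance $\chi/\lambda$. This proves the statement about $M$. It also determines the law of $(\mathcal X,\mathcal Y)$.

The point $W/L$ maximises $h(0,x)+x/2$. Write $x=x_w+y/\sqrt L$. By (\ref{transport}), up to an additive constant,
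\[
\sqrt L\,[h(0,x)+x/2]=\min\Big\{\hat X\big(-\tfrac xv\big)+\tfrac{vy}2,\ \ \hat Y\big(-\tfrac{1-x}v\big)-\tfrac{vy}2\Big\}+o(1).
\]
The maximiser therefore has $y=O(1)$. For bounded $y$, the right side converges to a tent with slopes $\pm v/2$ and apex at
\begin{equation}
S=\frac{\mathcal Y(x_w-1)-\mathcal X(-x_w)}{v}. \label{wall}
\end{equation}
Hence $(W-Lx_w)/\sqrt L$ converges in law to $S$, which is centred and Gaussian. The definition of $W$ gives $|W-Lx_w|\le C(1+\sqrt L\max|F_L|)$, so all moments converge too. The two slopes of the tent correspond to the densities $a$ and $1-a$. Averaging over $S$, by bounded convergence, gives (\ref{erf}).

It remains to compute $\sigma^2=\langle S^2\rangle$. Let $x_w\ge1/2$. Then $vS$ has the law of $G(\ell)$, where $G(\theta)=\mathcal Y(\theta)-\mathcal X(0)$. Put $K(\theta)=\langle G(\theta)\mathcal Z(\theta)\rangle$. It\^o's formula gives
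\[
K'=\frac{q\chi}\lambda-\lambda K-\chi,\qquad \langle G^2\rangle'=\chi+2qK,
\]
with $\langle G(0)^2\rangle=-K(0)=\chi/\lambda$. Therefore $K(\theta)=-\chi(p+qe^{-\lambda\theta})/\lambda^2$, and
\[
\langle G(\ell)^2\rangle=\frac\chi\lambda+\frac{\chi(p^2+q^2)}{\lambda^2}\,\ell-\frac{2\chi q^2}{\lambda^3}\big(1-e^{-\lambda\ell}\big).
\]
Dividing by $v^2$ gives (\ref{sigma}). The case $x_w<1/2$ is the mirror image. This completes the proof of Theorem 2.

\section{Nature of the domain walls}\label{dw}

Equation (\ref{wall}) shows that the present particle number does not fix the position of the wall. The wall responds to the entry current with a delay $Lx_w/v$, and to the exit current with a delay $L(1-x_w)/v$. The terms of (\ref{sigma}) that contain $\ell$ come from the difference between these delays. Janowsky and Lebowitz~\cite{jl} recognised a related effect of unequal travel times for a ring with a slow bond.

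The generalised domain wall theory~\cite{cz} assumes instead that the bulk densities adjust instantly. It was formulated for $q=0$. In that theory, a displacement $\delta x$ of the wall changes the entry rate by $pv\,\delta x/(1+px_w)$. Expanding its stationary distribution, Eq.~(23) of Ref.~\cite{cz}, about the maximum gives
\[
\sigma^2_{\rm DW}=\frac{\chi}{pv^2}\,(1+px_w).
\]
At $x_w=1/2$ the exact value is $\chi/(pv^2)$. The theory thus has the correct shape and scale, but it overestimates the variance there by the factor $1+p/2$, even as $L\to\infty$.

We now return to the crowding model (\ref{crowd}). In its SP phase, $qm=B(m)=a$ and $m<1-a$. Hence $\lambda\ge q>a/(1-a)$. Dropping the negative term in (\ref{sigma}), and using $\ell\le1$ and $p^2+q^2\le\lambda^2$, we find
\begin{equation}
\sigma^2\le\frac{\chi}{v^2}\Big(\frac1\lambda+1\Big)\le\frac{1-a}{v^2}\qquad\text{for all }\alpha,\beta,\mu\text{ in the SP phase}. \label{uniform}
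\end{equation}
The asymptotic width of the wall is thus at most $\sqrt L/v$, however large $\mu$ is.

In Ref.~\cite{hrb}, the absence of delocalisation was attributed to a diffusion constant, equal to $\chi$ in our notation, that vanishes as $\mu\to\infty$. Localisation does not require this. Let $\mu\to\infty$ together with $L$, at any rate, keeping $\alpha<1/2$ and $\beta/\mu\in(\alpha/(1-\alpha),1)$ fixed. The system stays in the SP phase and $\chi\to\alpha(1-\alpha)>0$. Theorem 2 applies with $p=0$ and $q=\beta/\mu$, so the wall is still localised. What confines it is the exit rate $\beta_e=(\beta/\mu)M/L$, which responds to the lane population with a strength that survives the limit.

\section{Summary and outlook}\label{sum}

We have proved that MFT gives the exact phase diagram of a TASEP with monotone feedback from a finite reservoir, and have found the limiting fluctuations in all four phases. The feedback leaves the fluctuations of the MC phase unchanged. In the LD and HD phases it creates long-range negative correlations. In the SP phase it confines the wall to a Gaussian window whose variance is (\ref{sigma}). With reservoir crowding, this variance obeys the bound (\ref{uniform}) for any amount of resources.

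Several questions remain. On the phase boundaries we have established the densities but not the limit laws. The profile (\ref{erf}) is proved after averaging over $O(\sqrt L)$ sites, and not site by site. Feedback whose slopes $p$ and $q$ both vanish as $L$ grows is excluded by (\ref{nondeg}), and this is where a crossover to a delocalised wall should be sought. It would also be useful to extend the method to non-monotone feedback and to reservoirs with internal dynamics.

\end{document}
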